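\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ord}{ord}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\cV}{\mathcal V}
\newcommand{\bb}{\mathbf b}
\newcommand{\eps}{\varepsilon}

\title{Random signs and orderings of consecutive\\ non-zero Hecke eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f$ be a Hecke--Maass newform of square-free level. We prove that every
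finite pattern of signs occurs with positive frequency in the sequence of
non-zero Hecke eigenvalues of $f$. Nothing is assumed about the vanishing of
the eigenvalues, and neither the Ramanujan nor the Sato--Tate conjecture is
used. The same holds for the coefficients of the $L$-function of any abelian
variety over $\Q$. For holomorphic newforms with real coefficients, including
those with complex multiplication, the signs and the ordering of the absolute
values can be prescribed together. These results follow from a theorem on
multiplicative functions which may vanish on any set of primes of upper
density less than one.
\end{abstract}

\section{Introduction}

In this article a \textsl{newform} is a normalized cuspidal Hecke newform with
real Hecke eigenvalues, of one of two kinds: a holomorphic form of weight at
least~$2$ and any level, or a Maass form of weight~$0$, trivial character and
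square-free level. Its eigenvalues $\lambda_f(n)$ are normalized so that the
Ramanujan conjecture reads $|\lambda_f(p)|\le2$.

Bilu, Deshouillers, Gun and Luca~\cite{BDGL} proved that, for holomorphic $f$
of square-free level and trivial character, the numbers
$|\lambda_f(n+1)|,\ldots,|\lambda_f(n+k)|$ appear in every order infinitely
often, subject to a necessary non-vanishing condition. Klurman and
Mangerel~\cite{KM} obtained positive density. They also treated the signs,
for $k\le3$ by means of results on correlations such as~\cite{TT}, and for all
$k$ under Elliott's conjecture. (The two-point case of that conjecture is now
available with ordinary averages~\cite{OA}.)

These arguments need $\lambda_f(p)$ to vanish rarely, and for this reason
among others the case of Maass forms is left open in~\cite{BDGL}. Matom\"aki
and Radziwi\l\l~\cite{MR1} got around the difficulty by deleting the zeros.
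They showed that, for a Maass form of level~$1$, the remaining sequence changes
sign a positive proportion of the time; see \cite{MR2,Ja} for extensions. They
asked whether a regular alternation of the signs can be excluded, and raised
the question of the entropy of the sequence of signs. We treat patterns of any
length in this setting.

Let $g$ be a real arithmetic function whose support $n_1<n_2<\cdots$ is
infinite. We say that a \textsl{sign pattern}
$\eps=(\eps_1,\ldots,\eps_k)\in\{\pm1\}^k$ has \textsl{positive frequency} for
$g$ if the set of indices $j$ with
\begin{equation}\label{esign}
\sgn g(n_{j+i})=\eps_i\qquad(1\le i\le k)
\end{equation}
has positive lower density. A \textsl{signed ordering} is a pair
$(\eps,\sigma)$, where $\sigma$ is a permutation of $\{1,\ldots,k\}$. It has
positive frequency if the same is true of the set of $j$ satisfying both
\eqref{esign} and
\begin{equation}\label{eorder}
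2|g(n_{j+\sigma(i)})|<|g(n_{j+\sigma(i+1)})|\qquad(1\le i<k).
\end{equation}

\begin{theorem}\label{thmaass}
Let $f$ be a Maass newform. Then every sign pattern, of every length, has
positive frequency for $\lambda_f$.
\end{theorem}

In particular, the signs of the non-zero eigenvalues form a sequence of
maximal topological entropy $\log2$. The method does not require an
automorphic form at all.

\begin{theorem}\label{thvar}
Let $X$ be a smooth projective variety over $\Q$, and let $m$ be an odd
integer with $H^m(X)\ne0$. Write $L(H^m(X),s)=\sum g(n)n^{-s}$, with any real
Euler factors at the bad primes. Then every sign pattern has positive
frequency for~$g$. In particular, this holds for the $L$-function of every
non-zero abelian variety over~$\Q$.
\end{theorem}

With some information on the size of the eigenvalues, the ordering can be
prescribed as well. We call a multiplicative function $g$ \textsl{lacunary} if
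$\sum_{g(p)=0}1/p=\infty$.

\begin{theorem}\label{thorder}
Every signed ordering has positive frequency for $\lambda_f$ in each of the
following cases.
\begin{enumerate}
\item $f$ is a holomorphic newform, with or without complex multiplication.
\item $f$ is a Maass newform and $\lambda_f$ is lacunary.
\item $f$ is a Maass newform, and the upper density of the primes with
$0<|\lambda_f(p)|<\xi$ tends to $0$ with $\xi$.
\end{enumerate}
\end{theorem}

All three theorems come from one statement about a real multiplicative
function $g$. We call a prime $p$ \textsl{switching} if
\begin{equation}\label{eswitch}
g(p^{\mu})\,g(p^{\mu'})\,g(p^{\mu+\mu'})<0\quad\text{for some }\mu,\mu'\ge1,
\end{equation}
and we consider the following conditions.
\begin{itemize}
\item[(A)] The primes with $g(p)\ne0$ have positive lower density.
\item[(B)] There are infinitely many switching primes.
\item[(C)] For some $c>0$, the primes with $g(p)\ne0$ and
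$c\le\bigl|\log|g(p)|\bigr|\le1/c$ have positive lower density.
\item[(D)] The upper density of the primes with $g(p)\ne0$ and
$\bigl|\log|g(p)|\bigr|>T$ tends to $0$ as $T\to\infty$.
\end{itemize}

\begin{theorem}\label{thmain}
Let $g$ be a real multiplicative function satisfying {\rm(A)} and {\rm(B)}.
\begin{enumerate}
\item Every sign pattern has positive frequency for $g$.
\item Assume also {\rm(C)}, and assume that $g$ is lacunary or satisfies
{\rm(D)}. Then every signed ordering has positive frequency for $g$.
\end{enumerate}
\end{theorem}

The heart of this theorem is the lacunary case. Nothing is assumed about the
distribution of the primes with $g(p)=0$ in arithmetic progressions, and their
density may be arbitrarily close to~$1$. The non-lacunary case is more
elementary, and there the positions can be fixed in advance.

\begin{theorem}\label{thdense}
Let $g$ be a non-lacunary real multiplicative function satisfying {\rm(B)}.
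Let $\nu_1,\ldots,\nu_k$ be distinct positive integers with $g(\nu_i)\ne0$,
let $\eps\in\{\pm1\}^k$, and let $q\ge1$. Then the multiples $n$ of $q$ with
$$
\sgn g(n+\nu_i)=\eps_i\qquad(1\le i\le k)
$$
have positive lower density. Under {\rm(C)} and {\rm(D)}, this remains true if
we also require $2|g(n+\nu_i)|<|g(n+\nu_{i+1})|$ for $1\le i<k$.
\end{theorem}

For instance, Ramanujan's function is not lacunary~\cite{Se}. Hence the chain
$0<\tau(n+\nu_1)<\cdots<\tau(n+\nu_k)$ has positive lower density whenever
$\tau(\nu_1)\cdots\tau(\nu_k)\ne0$; compare \cite[Conjecture~1.2]{KM}.

\begin{remark}
The results fall short of the expected truth in three ways. We do not determine
the frequencies. We do not prove that a Maass form has $k$ non-zero eigenvalues
at consecutive \emph{integers}. Finally, Theorem~\ref{thorder} leaves out a
hypothetical Maass form whose eigenvalues at primes are rarely zero but often
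extremely small. Theorem~\ref{thmaass} has no such exception.
\end{remark}

Here is the plan of the proof. If several integers are divided by a common
factor, a completely multiplicative function changes sign at all of them or at
none. At a switching prime we can instead decide, by congruences, at which of
them the sign changes. The signs coming from large primes are unknown, so we
prepare many common factors in advance and choose one afterwards.

In the lacunary case we take $K$ nearby integers, with $K$ much larger than
$k$. A sieve shows that $g$ is often non-zero at $k$ of them, although we cannot
say at which. We arrange that every $k$ of the integers have common factors
dividing none of the others, one for each of the $2^k$ changes of sign.
Division by the appropriate factor then corrects the signs and removes the
unwanted integers at the same time. In the non-lacunary case unwanted integers
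cannot be removed. We use instead a finite system of overlapping blocks, built
so that one block has the right signs whatever the large primes do.

Several of the ideas have precedents. Dividing a configuration by a common
factor goes back to Heath-Brown~\cite{HB} and Hildebrand~\cite{Hi}, and signs at
powers of~$2$ are used in this way in the proof of \cite[Corollary~1.3]{MR1}.
Finding $k$ successes among $K$ linear forms, and averaging over the shifts to
obtain a positive proportion of consecutive terms, is the strategy of
Maynard~\cite{Ma}. Kimmel and Kuperberg~\cite{KK} applied it to sums of two
squares. Those works use theorems of Bombieri--Vinogradov type, which are not
available here. We replace them by a dispersion argument of the kind used
in~\cite{Ka}.

In Section~\ref{scoef} we deduce Theorems~\ref{thmaass}--\ref{thorder} from
Theorem~\ref{thmain}. Sections~\ref{ssieve} and~\ref{sisol} contain the sieve
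results. The lacunary case is settled in Section~\ref{slac} and the
non-lacunary case in Section~\ref{sdense}.

\subsection{Conventions}
\begin{itemize}
\item $p$ denotes a prime, and $g$ a real multiplicative function.
\item Densities of sets of primes are natural densities relative to all primes.
\item $\omega(d)$ is the number of prime divisors of $d$.
\item We assume $k\ge2$, which is no loss of generality.
\item Implied constants depend only on $g$, unless we indicate otherwise.
\item $x$ is sufficiently large in terms of all the fixed parameters, and
$o(1)$ refers to $x\to\infty$.
\end{itemize}

\section{Coefficients at prime powers}\label{scoef}

For each switching prime $p$ we fix exponents as in \eqref{eswitch} and put
$p^*=p^{\mu'}$. Condition (B) is used only through the following lemma.

\begin{lemma}\label{lswitch}
Let $p$ be switching. Let $D$ be a positive integer with $g(D)\ne0$ whose
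$p$-part is $p^*$. For each $s\in\{\pm1\}$ there is a power $m$ of $p$, possibly
$m=1$, such that $\sgn\bigl(g(m)g(mD)\bigr)=s$.
\end{lemma}

\begin{proof}
The choice $m=1$ gives $\sgn g(D)$. By \eqref{eswitch}, the choice $m=p^\mu$
gives $-\sgn g(D)$.
\end{proof}

\begin{proposition}\label{pforms}
For every newform $f$, the function $\lambda_f$ satisfies {\rm(A)}, {\rm(B)}
and {\rm(C)}. It satisfies {\rm(D)} in cases 1 and 3 of Theorem~\ref{thorder}.
\end{proposition}

\begin{proof}
Let $S$ be the set of primes not dividing the level such that
$21/20\le|\lambda_f(p)|<2$. We first show that $S$ has positive lower density,
which gives (A) and (C). For holomorphic $f$ this assertion and (D) follow from
the Sato--Tate theorem~\cite{BLGHT} or, in the case of complex multiplication,
from Hecke's equidistribution theorem~\cite{He}.

Let $f$ be a Maass newform and $\pi$ its automorphic representation. By
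\cite{GJ,KS}, the symmetric square and the symmetric cube of $\pi$ are
automorphic. They are cuspidal unless $\pi$ or $\mathrm{Sym}^2\pi$ is isomorphic
to its twist by a non-trivial character. The level is square-free and the
central character is trivial, so the local parameters of $\pi$ and
$\mathrm{Sym}^2\pi$ are trivial on inertia at every prime. A twisting character
would therefore be unramified at every prime, hence trivial.

For a self-dual cuspidal representation $\Pi$ of $\mathrm{GL}_n$ over $\Q$ with
$n\le4$, one has $\sum_{p\le x}|a_\Pi(p)|^2\log p\sim x$; see
\cite[Theorem~3]{WY}. Thus
\begin{equation}\label{epnt}
\sum_{p\le x}\lambda_f(p^j)^2\log p\sim x\qquad(j=1,2,3).
\end{equation}
Following Sarnak~\cite{Sa}, put $F(y)=y^2(y^2-1)(4-y^2)$. Away from the level,
the Hecke relations give
$$
F(\lambda_f(p))=-\lambda_f(p^3)^2+\lambda_f(p^2)^2+2\lambda_f(p)^2-1,
$$
so that $\sum_{p\le x}F(\lambda_f(p))\log p\sim x$. We have $F\le7$ on $\R$, and
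$F(y)\le1/2$ unless $21/20\le|y|<2$. Hence $S$ has lower density at least
$1/14$. By \eqref{epnt}, the primes with $|\lambda_f(p)|>e^T$ have upper density
at most $e^{-2T}$, which gives (D) in case~3.

It remains to see that every $p\in S$ is switching. The character $\chi$ of $f$
satisfies $\lambda_f(p)=\chi(p)\overline{\lambda_f(p)}$, so $\chi(p)=1$.
Therefore
$$
\lambda_f(p^j)=(\pm1)^j\,\frac{\sin(j+1)\theta}{\sin\theta}
\quad\text{with}\quad 0<\theta<\frac\pi3 .
$$
The factor $(\pm1)^j$ does not affect \eqref{eswitch}. Let
$h=\lfloor\pi/\theta\rfloor\ge3$, and take $\mu=\lfloor h/2\rfloor$ and
$\mu'=\lceil h/2\rceil$. Then $\pi<(h+1)\theta<2\pi$. Also
$(\mu'+1)\theta<\pi$: for $h=3$ this is because $\theta<\pi/3$, and for $h\ge4$
because $\mu'+1<h$. This proves \eqref{eswitch}.
\end{proof}

\begin{proposition}\label{pvar}
The function $g$ of Theorem~\ref{thvar} satisfies {\rm(A)} and {\rm(B)}.
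\end{proposition}

\begin{proof}
Let $h=\dim H^m(X)$ and fix a prime $\ell>h+1$. By Deligne's
theorem~\cite{De}, for all but finitely many $p$ we have
$$
\sum_{j\ge0}g(p^j)T^j=\prod_{i=1}^h(1-\alpha_iT)^{-1},\qquad
\prod_{i=1}^h(1-\alpha_iT)\in\Z[T],\qquad|\alpha_i|=p^{m/2},
$$
where the $\alpha_i$ are the eigenvalues of Frobenius on $\ell$-adic cohomology.
Fix a Galois-stable lattice. By Chebotarev's theorem, Frobenius acts trivially
on its reduction modulo $\ell$ for a set of primes of positive density. Let $p$
be in this set. Then $g(p)\equiv h\not\equiv0\pmod\ell$, which gives~(A).

The numbers $(\alpha_i-1)/\ell$ are $\ell$-adically integral and $\ell\ge3$.
Hence no ratio $\alpha_i/\alpha_j$ is a root of unity other than~$1$. This has
two consequences. First, $g(p^j)\ne0$ for all large $j$, by the
Skolem--Mahler--Lech theorem. Second, no $\alpha_i$ is real, since the numbers
$\pm p^{m/2}$ are conjugate over $\Q$ and have ratio $-1$.

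Suppose that $p$ is not switching, and let $s=\sgn g(p)$. Taking $\mu=1$ in
\eqref{eswitch}, we see that $s^jg(p^j)$ has constant sign for large $j$. By
Pringsheim's theorem the series above has a real singularity, which is a
contradiction. This gives~(B).
\end{proof}

These two propositions reduce Theorems~\ref{thmaass}, \ref{thvar}
and~\ref{thorder} to Theorem~\ref{thmain}.

\section{Sieving}\label{ssieve}

In this section and the next, $g$ satisfies (A). We fix a number $\alpha>0$ and
a set $\cP$ of primes, of lower density greater than $\alpha$, on which $g$
does not vanish. When (C) is assumed, $\cP$ is the set described there. For
real numbers $2\le w<z$ we put
\begin{gather*}
\cZ=\{w<p<z: g(p)=0\},\qquad \cG=\{w<p<z: g(p)\ne0\},\\
V=\prod_{p\in\cZ}\Bigl(1-\frac1p\Bigr).
\end{gather*}
Let $\mathbf a$ be the random square-free integer which contains each
$p\in\cG$ independently with probability $1/p$, and no other prime. It takes a
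possible value $a$ with probability
\begin{equation}\label{eprob}
P(a)=\frac1a\prod_{p\in\cG,\ p\nmid a}\Bigl(1-\frac1p\Bigr).
\end{equation}

\subsection{The Cluster Theorem}\label{sscluster}

Let $K\ge2$ and $u_1,\ldots,u_K$ be positive integers, and fix
\begin{equation}\label{ew}
w\ge\max\{K^3e^{2K},u_1,\ldots,u_K\}.
\end{equation}
With the absolute constant $c_0$ of Lemma~\ref{lsieve} below, we set
\begin{gather*}
W=\prod_{p\le w}p,\qquad A=Wu_1\cdots u_K,\qquad A_j=A/u_j,\\
\eta=\frac{c_0}{2K},\qquad z=x^\eta,\qquad
\rho=\prod_{z\le p\le x,\ p\notin\cP}\Bigl(1-\frac1p\Bigr).
\end{gather*}
We call a positive integer $m$ \textsl{good} if it is square-free and $m=am'$,
where $a\le x^{1/10}$ is composed of primes of $\cG$, and $m'$ of primes
$p\ge z$ of $\cP$. We write $a=a(m)$. A good integer is coprime to $W$ and
satisfies $g(m)\ne0$.

For $\bb\in\Z^K$ put $\Delta(\bb)=\prod_{j<l}(b_l-b_j)$. We call $\bb$
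\textsl{generic} if
\begin{equation}\label{egeneric}
0\le b_1<\cdots<b_K\le(\log x)^2,\qquad
\sum_{p>w,\ p\mid\Delta(\bb)}\frac1p\le\frac{2K^2}w .
\end{equation}
Finally, let
$$
\Omega=\Omega(\bb)=\{t\in\Z\cap[1,x]:\ p\nmid(At+b_1)\cdots(At+b_K)
\text{ for all }p\in\cZ\}.
$$

\begin{theorem}\label{thcluster}
Let $K$ be sufficiently large in terms of $g$. For every large $x$ we have
$K\rho\gg K^\alpha$, and there are integers $\beta_j\in[1,A_j)$, coprime to
$W$, with the following property. Let $\bb$ be generic, with
$b_j\equiv u_j\beta_j\pmod A$ for all $j$, and put $L_j(t)=(At+b_j)/u_j$. Then:
\begin{enumerate}
\item $\#\Omega\asymp xV^K$.
\item For each $j$, the number $L_j(t)$ is good for $\gg\rho\,\#\Omega$ values of
$t\in\Omega$.
\item For $j\ne l$ and any set $\mathcal S$ of pairs of possible values of
$\mathbf a$, the number of $t\in\Omega$ such that $L_j(t)$ and $L_l(t)$ are good
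and $\bigl(a(L_j(t)),a(L_l(t))\bigr)\in\mathcal S$ is
$$
\ll\Bigl(\rho^2\sum_{(a,a')\in\mathcal S}P(a)P(a')+e^{-2K}\Bigr)\#\Omega .
$$
\end{enumerate}
\end{theorem}

It is essential that the implied constants do not depend on $K$, on $w$ or on
the $u_j$. The average number of good values among $L_1(t),\ldots,L_K(t)$ is
then $\gg K^\alpha$, which is as large as we please. Parts~1 and~3 are direct
applications of the sieve. Part~2 is the main point, since no sieve detects
good integers.

\subsection{Preliminary estimates}

We need the Fundamental Lemma with its dependence on the dimension.

\begin{lemma}\label{lsieve}
There is an absolute constant $c_0\in(0,1/10)$ with the following property. Let
$\kappa\ge2$, $0<\eta\le c_0/\kappa$ and $z=x^\eta$, with $x$ large in terms of
$\eta$. Let $I$ be an interval of length $X\ge x^{1/2}$. For each $p$, let
$\mathcal X_p$ be a union of residue classes modulo $p^2$, of density
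$\gamma(p)\le\min\{\kappa/p,1/2\}$.
\begin{enumerate}
\item The number of integers of $I$ lying in no $\mathcal X_p$ with $p<z$ is
$$
\bigl(1+O(e^{-c_0/\eta})\bigr)X\prod_{p<z}(1-\gamma(p)).
$$
\item Put $z'=x^{c_0/2}$, and suppose that $\gamma(p)\le2/p$ for $z\le p<z'$. The
number of integers of $I$ lying in no $\mathcal X_p$ with $p<z'$ is
$O\bigl(X\prod_{p<z'}(1-\gamma(p))\bigr)$.
\end{enumerate}
The implied constants are absolute.
\end{lemma}

\begin{proof}
We have $(1-\gamma(p))^{-1}\le(1-1/p)^{-2\kappa}$. Hence, with an absolute $C$,
$$
\prod_{y\le p<z}(1-\gamma(p))^{-1}\le
C^{2\kappa}\Bigl(\frac{\log z}{\log y}\Bigr)^{2\kappa}\qquad(2\le y<z).
$$
Put $D=x^{1/20}$ and $s=\log D/\log z=1/(20\eta)$. If $s\ge18\kappa+1$, then
\cite[Lemma~6.8]{FI} gives upper and lower sieve weights of level $D$, bounded
by~$1$, whose main terms are $\prod_{p<z}(1-\gamma(p))$ up to a relative error
of at most $e^{18\kappa-s}C^{20\kappa}$. For $c_0$ small enough the condition on
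$s$ holds, and this error is at most $e^{-c_0/\eta}$.

For square-free $d$, the number of integers of $I$ lying in $\mathcal X_p$ for
all $p\mid d$ is $X\prod_{p\mid d}\gamma(p)+O(d^2)$. The total remainder is thus
$O(D^3)$, while the main term is $\gg_\kappa x^{1/2}(\log x)^{-2\kappa}$. This
proves part~1.

For part~2, multiply the upper weights for the primes below $z$ by the upper
weights for the primes of $[z,z')$, for which we may take $\kappa=2$. The main
terms multiply, and the remainder is $O(D^6)=O(x^{3/10})$.
\end{proof}

In the setting of Subsection~\ref{sscluster} we apply the lemma with
$\kappa=2K$, and the relative error is $O(e^{-2K})$. To evaluate the products
that arise, suppose that $0\le\kappa_p\le\kappa\le2K$ for $p\in\cZ$. Since
$p>4K$, we have
$$
1\le\frac{1-\kappa_p/p}{1-\kappa/p}\le1+\frac{4K}p,\qquad
1-\frac\kappa p=\Bigl(1-\frac1p\Bigr)^\kappa\Bigl(1+O\Bigl(\frac{K^2}{p^2}\Bigr)\Bigr).
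$$
So, for generic $\bb$, conditions \eqref{ew} and \eqref{egeneric} give
\begin{equation}\label{eproduct}
\prod_{p\in\cZ}\Bigl(1-\frac{\kappa_p}p\Bigr)=\bigl(1+O(e^{-2K})\bigr)V^\kappa\Theta,
\qquad
1\le\Theta\le\prod_{\substack{p\in\cZ,\ p\nmid\Delta(\bb)\\ \kappa_p<\kappa}}
\Bigl(1+\frac{4K}p\Bigr).
\end{equation}
We also note that $V\gg1/\log x$. By partial summation, for fixed
$0<\theta_1<\theta_2$,
\begin{equation}\label{epartial}
\sum_{p\in\cP,\ x^{\theta_1}<p\le x^{\theta_2}}\frac1p\ge
\alpha\log\frac{\theta_2}{\theta_1}-o(1).
\end{equation}
With Mertens' formula this gives $\rho\gg\eta^{1-\alpha}$, that is,
$K\rho\gg K^\alpha$.

\subsection{Proof of parts 1 and 3}

For $p\in\cZ$, the definition of $\Omega$ excludes at most $K$ classes modulo
$p$, and exactly $K$ if $p\nmid\Delta(\bb)$. Part~1 follows from
Lemma~\ref{lsieve} and \eqref{eproduct}.

In part~3, suppose first that $a=a(L_j(t))$ and $a'=a(L_l(t))$ have a common
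prime factor $p$. Then $p\in\cG$ and $p\mid b_j-b_l$. By Lemma~\ref{lsieve}, the
number of $t\in\Omega$ with $p\mid L_j(t)$ is $\ll\#\Omega/p$. By
\eqref{egeneric} and \eqref{ew}, the sum over these $p$ is
$\ll e^{-2K}\#\Omega$.

Now fix coprime $a,a'\le x^{1/10}$. Then $t=t_0+aa't'$, where $t_0$ is fixed and
$t'$ runs over an interval of length $x/(aa')$. The following classes of $t'$
modulo $p$ are excluded:
\begin{itemize}
\item for $p\in\cZ$, as many as in the definition of $\Omega$;
\item for $p\mid aa'$, one class, because good integers are square-free;
\item for the other $p\in\cG$, two classes, or one if $p\mid b_j-b_l$;
\item for $p\notin\cP$ with $z\le p<x^{c_0/2}$, two classes.
\end{itemize}
By part~2 of Lemma~\ref{lsieve} and \eqref{egeneric}, the number of such $t$ is
$$
\ll\frac{xV^K\rho^2}{aa'}\prod_{p\mid aa'}\Bigl(1-\frac1p\Bigr)
\prod_{p\in\cG,\ p\nmid aa'}\Bigl(1-\frac1p\Bigr)^2=xV^K\rho^2P(a)P(a').
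$$
Summing over $\mathcal S$ proves part~3.

\subsection{Proof of part 2}

Fix $j$. We first build a family of good integers with a bilinear structure.
Let $Q$ run over the powers of $2$ in $[x^{1/5},x^{1/4}]$. Let $\mathcal R_Q$ be
the set of integers $r=mp\le A_jx/(2Q)$, where $m\le x^{1/10}$ is good and
$p\in\cP$ exceeds $x^{1/2}$. For $q\in\cP\cap(Q,2Q]$ and $r\in\mathcal R_Q$, the
product $qr\le A_jx$ is good, and it determines the pair $(q,r)$.

Every square-free integer up to $x^{1/10}$ is the product of a good integer and
an integer composed of primes which good integers avoid. Hence
$$
\sum_{m\le x^{1/10}\text{ good}}\frac1m\gg\frac{\varphi(W)}WV\rho\log x .
$$
Given $q$ and $m$, there are $\gg A_jx/(qm\log x)$ choices of $p$. Moreover
$\sum_q1/q\gg1$ by \eqref{epartial}, and $A_j\varphi(W)/W=\varphi(A_j)$. So
there are $\gg\varphi(A_j)xV\rho$ pairs $(q,r)$ in all. We choose a reduced
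class $\beta_j$ modulo $A_j$ such that the set $\mathcal F$ of pairs with
$qr\equiv\beta_j\pmod{A_j}$ satisfies
\begin{equation}\label{efamily}
\#\mathcal F\gg xV\rho .
\end{equation}
This choice does not depend on $\bb$.

Now let $\bb$ be as in the theorem, and put $\delta_l=b_l-b_j$ for $l\ne j$. Let
$\Phi(n)=1$ if none of the $K-1$ numbers $u_jn+\delta_l$ has a prime factor in
$\cZ$, and let $\Phi(n)=0$ otherwise. For $(q,r)\in\mathcal F$ we have
$qr=L_j(t)$ for an integer $t\in[1,x]$, and $t\in\Omega$ if $\Phi(qr)=1$. We shall
prove that
\begin{equation}\label{edisp}
\sum_{(q,r)\in\mathcal F}\bigl(\Phi(qr)-V^{K-1}\bigr)\ll e^{-K}xV^K .
\end{equation}
Since $\rho\gg1/K$, the estimates \eqref{efamily} and \eqref{edisp} give part~2
when $K$ is large.

Fix $Q$ and a reduced class of $q$ modulo $A_j$. This fixes the class of $r$.
Let $\mathcal Q$ be the set of $q\in\cP\cap(Q,2Q]$ in the first class. Let
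$\mathcal R$ be the set of \emph{all} positive $r\le A_jx/(2Q)$ in the second
class which have no prime factor in $\cZ$. Put
$$
U=\frac Q{\varphi(A_j)\log Q},\qquad X=\frac x{2Q},\qquad
S=\sum_{r\in\mathcal R}\Bigl(\sum_{q\in\mathcal Q}\bigl(\Phi(qr)-V^{K-1}\bigr)\Bigr)^2 .
$$
The Brun--Titchmarsh inequality gives $\#\mathcal Q\ll U$.

Let $q\ne q'$ be in $\mathcal Q$, and let $p\in\cZ$. The conditions
$r\in\mathcal R$, $\Phi(qr)=1$ and $\Phi(q'r)=1$ exclude, respectively, the
classes
$$
0,\qquad-\delta_l/(u_jq),\qquad-\delta_l/(u_jq')\qquad(l\ne j)
$$
of $r$ modulo $p$. If $p\nmid\Delta(\bb)$, the only possible coincidences are
between the second and the third group. They occur when $p$ divides one of the
integers $q'\delta_l-q\delta_{l'}$. These integers are at most $x$ in absolute
value, and they are non-zero because $0<|\delta_l|<q$. Let $n(q,q')\le x^{K^2}$
be the product of the primes $p\in\cZ$ which divide one of them and do not
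divide $\Delta(\bb)$. Put
$$
\psi(q,q')=\prod_{p\mid n(q,q')}\Bigl(1+\frac{4K}p\Bigr)-1
=\sum_{d\mid n(q,q'),\ d>1}\frac{(4K)^{\omega(d)}}d .
$$
Lemma~\ref{lsieve} and \eqref{eproduct} give
\begin{align*}
\#\mathcal R&=\bigl(1+O(e^{-2K})\bigr)XV,\\
\sum_{r\in\mathcal R}\Phi(qr)&=\bigl(1+O(e^{-2K})\bigr)XV^K,\\
\sum_{r\in\mathcal R}\Phi(qr)\Phi(q'r)&=\bigl(1+O(e^{-2K}+\psi(q,q'))\bigr)XV^{2K-1}.
\end{align*}
When we expand the square in $S$, the main terms with $q\ne q'$ cancel. The
terms with $q=q'$ contribute $O(UX)$, which is negligible since
$U\ge x^{1/6}$. Thus
\begin{equation}\label{evariance}
S\ll XV^{2K-1}\Bigl(e^{-2K}U^2+\sum_{q\ne q'}\psi(q,q')\Bigr).
\end{equation}

By the divisor bound, the terms with $d>x^{1/10}$ contribute at most
$x^{-1/10+o(1)}$ to $\psi(q,q')$. For given $q$ and $d\le x^{1/10}$, the
condition $d\mid n(q,q')$ confines $q'$ to at most $K^{2\omega(d)}$ classes
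modulo $dA_j$. By the Brun--Titchmarsh inequality, each class contains
$O(U/\varphi(d))$ elements of $\mathcal Q$. Therefore
$$
\sum_{q\ne q'}\psi(q,q')\ll
U^2\Bigl(\prod_{p>w}\Bigl(1+\frac{4K^3}{p(p-1)}\Bigr)-1+o(1)\Bigr)\ll e^{-2K}U^2 .
$$
By \eqref{evariance} and the Cauchy--Schwarz inequality, the pairs with the
given $Q$ and the given class contribute to \eqref{edisp} at most
$$
(S\cdot\#\mathcal R)^{1/2}\ll e^{-K}UXV^K\ll\frac{e^{-K}xV^K}{\varphi(A_j)\log x}
$$
in absolute value. There are $\varphi(A_j)$ classes and $O(\log x)$ values of
$Q$. This proves \eqref{edisp} and Theorem~\ref{thcluster}.\qed

\subsection{Ordering the good values}

\begin{lemma}\label{lcells}
Assume {\rm(C)}. Fix $w$, a number $B>0$ and an integer $R\ge2$. For all large
$z$, the real line can be cut into consecutive intervals $J_1,\ldots,J_R$, each
of length greater than $B$, such that $\log|g(\mathbf a)|$ lies in each of them
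with probability between $1/(2R)$ and $2/R$.
\end{lemma}

\begin{proof}
For a random variable $Y$, let $\Gamma(Y,B)$ be the supremum of the
probabilities that $Y$ lies in a closed interval of length $B$. The
Kolmogorov--Rogozin inequality \cite[Chapter~III]{Pe} states that, for
independent $Y_i$ and $0<b\le B$,
$$
\Gamma\Bigl(\sum Y_i,B\Bigr)\ll\frac Bb\Bigl(\sum\bigl(1-\Gamma(Y_i,b)\bigr)\Bigr)^{-1/2}.
$$
Now $Y=\log|g(\mathbf a)|$ is a sum of independent variables $Y_p$ indexed by
$\cG$. If $b<c$, then $1-\Gamma(Y_p,b)=1/p$ for $p\in\cP\cap\cG$. Hence
$\Gamma=\Gamma(Y,B)$ is less than $1/(2R)$ for large $z$.

For $1\le i<R$, cut the line just after the least point where the distribution
function of $Y$ is at least $i/R$. The value of that function there is at most
$i/R+\Gamma$. So each interval has probability within $\Gamma$ of $1/R$. This
probability exceeds $\Gamma$, and so the length exceeds $B$.
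\end{proof}

\begin{corollary}\label{cgood}
For every $k$ there is $K\ge k$ such that the following holds for any $u_j$ and
$w$ as in \eqref{ew}, for large $x$, and for $\bb$ as in
Theorem~\ref{thcluster}. For at least $\#\Omega/K$ values of $t\in\Omega$ there
are indices $j_1<\cdots<j_k$ such that all the $L_{j_i}(t)$ are good. Under
{\rm(C)}, for any permutation $\sigma$ and any fixed $B>0$, we may also require
\begin{equation}\label{emargin}
\log|g(L_{j_{\sigma(i+1)}}(t))|>\log|g(L_{j_{\sigma(i)}}(t))|+B\qquad(1\le i<k).
\end{equation}
The integer $K$ does not depend on $B$.
\end{corollary}

\begin{proof}
Let $N(t)$ be the number of $j$ for which $L_j(t)$ is good. By
Theorem~\ref{thcluster}, the mean of $N$ on $\Omega$ is at least $c_1K\rho$,
where $c_1>0$ depends only on $g$. For large $K$ this mean is at least $k$.
Since $N\le K$, the first assertion follows.

Assume (C). Let $R$ be a large integer, and let $K$ be a multiple of $R$ so
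large that $K\rho\ge R^2$ and $e^{-2K}\le\rho^2/R$. Cut $\{1,\ldots,K\}$ into $R$
consecutive intervals $I_1,\ldots,I_R$ of equal size. Take $J_1,\ldots,J_R$ from
Lemma~\ref{lcells}, with $B+4/(c\eta)$ in place of $B$. Let $N_{r,s}(t)$ be the
number of $j\in I_r$ such that $L_j(t)$ is good and
$\log|g(a(L_j(t)))|\in J_s$. Let $M(t)$ be the number of non-zero entries of the
$R\times R$ matrix $(N_{r,s}(t))$.

There are at most $K^2/R$ pairs $j\ne l$ in a common interval $I_r$. Two
independent copies of $\log|g(\mathbf a)|$ lie in a common $J_s$ with
probability at most $2/R$. By part~3 of Theorem~\ref{thcluster}, the mean of
$\sum_{r,s}N_{r,s}(N_{r,s}-1)$ on $\Omega$ is therefore at most
$C_1(K\rho/R)^2$, where $C_1$ depends only on $g$.

For positive integers $n$ and $\Lambda$ we have $n\le\Lambda+n(n-1)/\Lambda$.
We apply this to the non-zero entries and average over $\Omega$. Writing
$\overline M$ for the mean of $M$, we find
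$$
c_1K\rho\le\Lambda\overline M+\frac{C_1(K\rho)^2}{\Lambda R^2}.
$$
Take $\Lambda=\lceil2C_1K\rho/(c_1R^2)\rceil\ll K\rho/R^2$. Then
$\overline M\ge2c_2R^2$, where $c_2>0$ depends only on $g$. Hence
$M(t)\ge c_2R^2$ for at least $c_2\#\Omega$ values of $t$. We may assume that
$c_2\ge1/K$.

If $R$ is large in terms of $k$ and $c_2$, an $R\times R$ matrix with at least
$c_2R^2$ non-zero entries has a $k\times2k$ submatrix without
zeros~\cite{KST}. Let its rows be $r_1<\cdots<r_k$ and its columns
$s_1<\cdots<s_{2k}$. Choose for $j_{\sigma(i)}$ an index counted by
$N_{r_{\sigma(i)},s_{2i}}(t)$. Then $j_1<\cdots<j_k$. A good integer $m\le x^2$
has at most $2/\eta$ prime factors $p\ge z$, so $\log|g(m)|$ is within
$2/(c\eta)$ of $\log|g(a(m))|$. Since $J_{s_{2i+1}}$ separates $J_{s_{2i}}$ from
$J_{s_{2i+2}}$, we obtain \eqref{emargin}.
\end{proof}

\section{Isolating the clusters}\label{sisol}

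We keep the notation of Subsection~\ref{sscluster}. Call an integer
\textsl{clean} if no prime of $\cZ$ divides it exactly once. The numbers
$At+b_j$ with $t\in\Omega$ are clean. So is $dn$, whenever $d\mid A$ and
$g(n)\ne0$. In particular, Lemma~\ref{lsieve} gives
\begin{equation}\label{esupport}
\#\{n\le2Ax: g(n)\ne0\}\ll AxV .
\end{equation}

\begin{proposition}\label{pisol}
Let $\bb$ be as in Theorem~\ref{thcluster}, and let $Y>b_K$. For all but
$O_K(YV\#\Omega)$ values of $t\in\Omega$, the only clean integers in
$[At-Y,At+2Y]$ are $At+b_1,\ldots,At+b_K$.
\end{proposition}

\begin{proof}
Fix an integer $b\in[-Y,2Y]$ different from all the $b_j$, and let $p\in\cZ$. If
$At+b$ is clean, then $t$ avoids a set of classes modulo $p^2$ of density
$1/p-1/p^2$. This set is disjoint from the classes excluded in the definition
of $\Omega$, unless $p$ divides some $b-b_j$. By Lemma~\ref{lsieve}, the number
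of $t\in\Omega$ for which $At+b$ is clean is therefore
$$
\ll V\#\Omega\prod_{j=1}^K\frac{|b-b_j|}{\varphi(|b-b_j|)}
\le V\#\Omega\sum_{j=1}^K\Bigl(\frac{|b-b_j|}{\varphi(|b-b_j|)}\Bigr)^K .
$$
We sum over $b$ and use $\sum_{n\le3Y}(n/\varphi(n))^K\ll_KY$.
\end{proof}

\section{Proof of Theorem~\ref{thmain} in the lacunary case}\label{slac}

Throughout this section $g$ is lacunary and satisfies (A) and (B). We fix $k$
and $\eps$. For part~2 of the theorem we also assume (C) and fix $\sigma$. Let
$K$ be given by Corollary~\ref{cgood}.

\subsection{The common factors}

\begin{proposition}\label{pfactors}
There exist positive integers $u_1,\ldots,u_K$ and a finite set $\mathcal D$ of
positive integers with the following property. For any $j_1<\cdots<j_k$ and any
$s\in\{\pm1\}^k$, some $d\in\mathcal D$ divides $u_{j_1},\ldots,u_{j_k}$, divides
no other $u_j$, and satisfies $\sgn g(u_{j_i}/d)=s_i$ for all $i$.
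\end{proposition}

\begin{proof}
Consider the pairs $e=(E,s')$, where $E\subset\{1,\ldots,K\}$ has $k$ elements
and $s'\in\{\pm1\}^E$. Attach distinct switching primes $p_e$ to them, and put
$d_e=p_e^*$. For $j\in E$, Lemma~\ref{lswitch} gives a power $m_{e,j}$ of $p_e$
with $\sgn\bigl(g(m_{e,j})g(m_{e,j}d_e)\bigr)=s'_j$. Define
$$
u_j=\prod_{e=(E,s'),\ j\in E}m_{e,j}d_e .
$$
Then $g(u_j)\ne0$, and $d_e\mid u_j$ exactly when $j\in E$. In that case
multiplicativity gives $\sgn g(u_j/d_e)=s'_j\sgn g(u_j)$. For fixed $E$, these
vectors of signs take all $2^k$ values as $s'$ varies. We let $\mathcal D$ be
the set of all the $d_e$.
\end{proof}

\subsection{Choosing the shifts}

We use the notation of Subsection~\ref{sscluster} with these $u_j$ and a fixed
$w$ satisfying \eqref{ew}. Let $\xi>0$ be a small constant, and put
$$
H=\lfloor\xi/V\rfloor,\qquad Y=AKH .
$$
Since $g$ is lacunary, $H\to\infty$ with $x$. Also $H\ll\log x$. With the
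$\beta_j$ of Theorem~\ref{thcluster}, consider the $H^K$ vectors $\bb$ given by
\begin{equation}\label{eshifts}
b_j=u_j\beta_j+Ah_j,\qquad(j-1)H\le h_j<jH .
\end{equation}
They satisfy $0\le b_1<\cdots<b_K<Y\le(\log x)^2$.

A prime $p>w$ divides a given difference $b_l-b_j$ for a proportion at most
$1/p+1/H$ of these vectors, and for none of them if $p>Y$. So the mean of the
sum in \eqref{egeneric} is at most
$$
\binom K2\sum_{w<p\le Y}\frac1p\Bigl(\frac1p+\frac1H\Bigr)\le\frac{K^2}w
$$
for large $x$. Hence at least half of the vectors \eqref{eshifts} are generic.

Let $B_0$ be the largest of the numbers $\bigl|\log|g(u)|\bigr|$, where
$u\mid A$ and $g(u)\ne0$, and put $B=2B_0+1$. Call a pair $(\bb,t)$
\textsl{successful} if $\bb$ is a generic vector of the form \eqref{eshifts},
and $t\in\Omega(\bb)$ satisfies the conclusions of both Corollary~\ref{cgood}
and Proposition~\ref{pisol}. We have $YV\le AK\xi$. So we can fix $\xi$ small
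enough that Proposition~\ref{pisol} has at most $\#\Omega/(2K)$ exceptions.

From now on, implied constants may depend on everything except $x$. The number
of successful pairs is
\begin{equation}\label{esuccess}
\gg H^KxV^K\gg x .
\end{equation}

\subsection{Conclusion}

Let $(\bb,t)$ be successful, with indices $j_1<\cdots<j_k$. Apply
Proposition~\ref{pfactors} with $s_i=\eps_i\sgn g(L_{j_i}(t))$, and use the
resulting $d$ to define
$$
m_i=\frac{At+b_{j_i}}d=\frac{u_{j_i}}d\,L_{j_i}(t)\qquad(1\le i\le k).
$$
Then $m_1<\cdots<m_k\le2Ax$. The two factors on the right are coprime, so
$\sgn g(m_i)=\eps_i$. Under (C), inequality \eqref{emargin} and the choice of
$B$ give $2|g(m_{\sigma(i)})|<|g(m_{\sigma(i+1)})|$.

We claim that the $m_i$ are consecutive elements of the support of $g$. Suppose
that $m_1\le n\le m_k$ and $g(n)\ne0$. Then $dn$ is a clean integer of
$[At,At+Y]$, so $dn=u_jL_j(t)$ for some $j$. Since $L_j(t)$ is coprime to $W$,
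we have $d\mid u_j$. Hence $j$ is one of the $j_i$, and the claim follows.

It remains to bound the number of successful pairs leading to a given $m_1$.
There are $O(1)$ choices of $d$. Once $d$ is known, so are the numbers
$At+b_1,\ldots,At+b_K$, because they are exactly the clean integers within
distance $Y$ of $dm_1$. Each of the $H$ possible values of $h_1$ then determines
$t$ and $\bb$. So $O(H)$ pairs lead to the same $m_1$.

By \eqref{esuccess}, we have found $\gg x/H\gg xV$ different blocks of the
required kind in $[1,2Ax]$. By \eqref{esupport}, their first elements form a
positive proportion of the support of $g$ in this interval. This holds for
every large $x$, and the lacunary case is proved.\qed

\section{Proof of Theorem~\ref{thdense} and the non-lacunary case}\label{sdense}

In this section $g$ is not lacunary and satisfies (B). Thus
$$
\theta(w)=\sum_{p>w,\ g(p)=0}\frac1p+\sum_{p>w}\frac1{p^2}
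$$
tends to $0$ as $w\to\infty$. We fix $\nu_1,\ldots,\nu_k$, $\eps$ and $q$ as in
Theorem~\ref{thdense}.

\begin{lemma}\label{lnonzero}
Let $L$ be a linear polynomial with positive integer coefficients. Suppose that
its leading coefficient has no prime factor $p>w$, and that its values have no
prime factor $p\le w$. Then, outside a set of $t\ge1$ of upper density at most
$\theta(w)$, the number $L(t)$ is square-free and $g(L(t))\ne0$.
\end{lemma}

\begin{proof}
For $p>w$, at most $x/p+1$ values of $t\le x$ have $p\mid L(t)$, and at most
$x/p^2+1$ have $p^2\mid L(t)$. Only the $o(x)$ primes up to $L(x)$ occur.
\end{proof}

\subsection{A system of overlapping blocks}

The next lemma combines the usual parametrization of arithmetic progressions by
a box with the counting argument of Erd\H os~\cite{Er}.

\begin{lemma}\label{lsystem}
There exist a finite set $\cE$, integers $\gamma_e$, distinct positive integers
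$\delta_e$ and signs $s_{e,i}$, for $e\in\cE$ and $1\le i\le k$, with the
following property. Put $v(e,i)=(i,\gamma_e+\nu_i\delta_e)$, and let $\cV$ be
the set of all these pairs. For every map $\chi:\cV\to\{\pm1\}$ there is
$e\in\cE$ such that $\chi(v(e,i))=s_{e,i}$ for all $i$.
\end{lemma}

\begin{proof}
Let $N=k2^k$ and $\cE=\{0,\ldots,N-1\}^k$. Put
$$
\delta_e=1+\sum_{j=1}^ke_jN^{j-1},\qquad\gamma_e=-\sum_{j=1}^k\nu_je_jN^{j-1}.
$$
The $\delta_e$ are distinct. The pair $v(e,i)$ does not depend on $e_i$, so
$\#\cV\le kN^{k-1}$. Choose the signs $s_{e,i}$ independently and uniformly at
random. The probability that some $\chi$ matches no $e$ is at most
$$
2^{kN^{k-1}}(1-2^{-k})^{N^k}<\exp\bigl(kN^{k-1}-2^{-k}N^k\bigr)=1 .
$$
So a suitable choice exists.
\end{proof}

\subsection{Realizing the system by congruences}\label{sscong}

Put $r=\#\cV$. Let $w_0$ be an integer exceeding $q$, $r$, all the $\nu_i$, all
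the $\delta_e$, and all the differences between second coordinates of elements
of $\cV$. Put $W_0=(w_0!)^2$, and choose distinct switching primes
$p_{e,i}>w_0$.

For a positive multiple $M$ of $W_0$, put $D_e=1+M\delta_e$. These numbers are
coprime to $M$. They are also pairwise coprime, because a common prime factor of
$D_e$ and $D_{e'}$ divides $\delta_e-\delta_{e'}$, and hence $M$. We fix $M$ such
that
\begin{equation}\label{eDe}
g(D_e)\ne0\quad\text{and the $p_{e,i}$-part of $D_e$ is }p_{e,i}^*
\qquad(e\in\cE,\ 1\le i\le k).
\end{equation}
To see that this is possible, take $w_1$ larger than all the $p_{e,i}$, with
$\theta(w_1)\#\cE<1$. The second condition in \eqref{eDe} holds when $M$ lies in
suitable classes modulo powers of the $p_{e,i}$. Require also that $M$ be
divisible by $W_0$ and by all other primes up to $w_1$. On the resulting
progression, Lemma~\ref{lnonzero} applies to each $D_e/\prod_ip_{e,i}^*$, and
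this gives a suitable $M$.

By Lemma~\ref{lswitch}, we can choose powers $m_{e,i}$ of $p_{e,i}$ such that
\begin{equation}\label{emei}
\sgn\bigl(g(m_{e,i})g(m_{e,i}D_e)\bigr)=\eps_is_{e,i}.
\end{equation}
For $v=(i,b)\in\cV$ put $h_v=\nu_i+Mb$. These integers are distinct. For an
integer $y$ put $y_e=(y+M\gamma_e)/D_e$, so that
\begin{equation}\label{eblock}
y+h_{v(e,i)}=D_e(y_e+\nu_i).
\end{equation}

Put $\beta=(4k)^{-r}$. Fix $w$ larger than $w_0$, all the $D_e$ and all the
$|h_v-h_{v'}|$, and so large that
\begin{equation}\label{ewdense}
r\theta(w)\le\beta/100,\qquad r^2\sum_{p>w}p^{-2}\le\beta/4 .
\end{equation}
We impose the following conditions on $y$.
\begin{itemize}
\item $W_0\mid y$.
\item For $p\mid D_e$, the number $y_e$ is $p$-integral, and
$\ord_p(y_e+\nu_i)=\ord_p(m_{e,i})$ for all $i$. At most one of the $m_{e,i}$ is
divisible by $p$. If none is, we take $y_e\equiv0\pmod p$. If $m_{e,i}$ is, we
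take $y_e+\nu_i\equiv m_{e,i}\pmod{pm_{e,i}}$.
\item For every other prime $p\in(w_0,w]$, no $y+h_v$ is divisible by $p$. This
is possible because $p>r$.
\end{itemize}
The conditions concern different primes. So they hold on a progression
$y=At+y^0$, where $A$ is a high power of $\prod_{p\le w}p$ and $y^0$ is large. On
this progression each $y_e$ is a positive integer divisible by $W_0$, hence by
$q$.

Let $v=(i,b)$. Then $y+h_v\equiv\nu_i\pmod{W_0}$. If $v\ne v(e,i)$, then
$h_v-h_{v(e,i)}$ is $M$ times a non-zero integer of absolute value less than
$w_0$. By \eqref{eblock}, the number $y+h_v$ is then coprime to $D_e$. It follows
that
$$
y+h_v=u_vL_v(t),\qquad u_v=\nu_i\prod_{e:\ v(e,i)=v}m_{e,i}D_e,
$$
where $L_v$ satisfies the hypotheses of Lemma~\ref{lnonzero}. The displayed
factors $\nu_i$ and $m_{e,i}D_e$ of $u_v$ are pairwise coprime, and $g$ vanishes
at none of them. By \eqref{emei} and \eqref{eblock},
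\begin{equation}\label{etransfer}
\sgn g(y_e+\nu_i)=\eps_is_{e,i}\sgn g(y+h_{v(e,i)}).
\end{equation}

\subsection{Signs}\label{sssigns}

By Lemma~\ref{lnonzero}, outside a set of $t$ of upper density at most
$\beta/100$, all the $L_v(t)$ are square-free and all the $g(y+h_v)$ are
non-zero. For such $t$ we apply Lemma~\ref{lsystem} to
$\chi(v)=\sgn g(y+h_v)$. By \eqref{etransfer}, we obtain $e$ such that $n=y_e$
satisfies $\sgn g(n+\nu_i)=\eps_i$ for all $i$.

This $n$ is at most a constant multiple of $t$, and each $n$ arises from at most
$\#\cE$ values of $t$. The first assertion of Theorem~\ref{thdense} follows.

\subsection{Orderings}

Now assume (C) and (D). It suffices to find a set of $t$ of positive lower
density, disjoint from the exceptional set of Subsection~\ref{sssigns}, on which
the required inequalities hold at $n=y_e$ for \emph{every} $e$.

Fix $\eta\le c_0/r$ so small that $4r^2\eta\le\beta/4$, and that the relative
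error in part~1 of Lemma~\ref{lsieve} is at most $1/2$. Put $z=x^\eta$, and
define $\cZ$, $\cG$, $\mathbf a$ and $P$ as at the start of
Section~\ref{ssieve}.

Let a set of primes have upper density $\xi$. By partial summation, the number
of $t\le x$ for which some $L_v(t)$ has a prime factor $p\ge z$ in this set is
at most $(r\xi\log(1/\eta)+o(1))x$. So by (D) we can fix $T$ such that, apart
from at most $\beta x/100$ further values of $t\le x$, every prime factor
$p\ge z$ of every $L_v(t)$ satisfies $\bigl|\log|g(p)|\bigr|\le T$.

For the remaining $t$, let $a_v(t)$ be the part of $L_v(t)$ composed of primes
below $z$. There is a constant $B_0$, independent of $x$ and $t$, such that
\begin{equation}\label{eclose}
\Bigl|\log|g(y_e+\nu_i)|-\log|g(a_{v(e,i)}(t))|\Bigr|\le B_0 .
\end{equation}
Take $J_1,\ldots,J_{2k}$ from Lemma~\ref{lcells}, with $R=2k$ and $B=2B_0+1$.

Let $\mathcal A$ be the set of families $(a_v)_{v\in\cV}$ of pairwise coprime
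possible values of $\mathbf a$ such that $a_v\le x^{1/(2r)}$ and
$\log|g(a_v)|\in J_{2i}$ for all $v=(i,b)$. Consider $r$ independent copies of
$\mathbf a$. They satisfy the conditions on $\log|g(a_v)|$ with probability at
least $\beta$. By \eqref{ewdense}, they fail to be pairwise coprime with
probability at most $\beta/4$. The mean of $\log\mathbf a$ is at most
$2\eta\log x$, so one of them exceeds $x^{1/(2r)}$ with probability at most
$4r^2\eta\le\beta/4$. Hence
\begin{equation}\label{emass}
\sum_{(a_v)\in\mathcal A}\ \prod_vP(a_v)\ge\beta/2 .
\end{equation}

Fix $(a_v)\in\mathcal A$ and put $a=\prod_va_v\le x^{1/2}$. The $L_v$ have
distinct roots modulo every $p>w$. We count the $t\le x$ for which, for every
$v$, the part of $L_v(t)$ composed of primes below $z$ is $a_v$. These $t$ lie
in one class modulo $a$. Within that class we must exclude one class modulo each
$p\mid a$, and $r$ classes modulo each other prime of $(w,z)$. By
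Lemma~\ref{lsieve}, their number is at least
$$
\frac x{2a}\prod_{p\mid a}\Bigl(1-\frac1p\Bigr)
\prod_{w<p<z,\ p\nmid a}\Bigl(1-\frac rp\Bigr)\ge\frac x4\prod_vP(a_v).
$$
The last step uses \eqref{eprob}, \eqref{ewdense}, $r\ge2$ and the inequality
$1-r/p\ge(1-r^2/p^2)(1-1/p)^r$.

By \eqref{emass}, this gives at least $\beta x/8$ values of $t$. At least
$\beta x/10$ of them lie outside the two exceptional sets. For these,
\eqref{eclose} and the choice of $B$ show that
$2|g(y_e+\nu_i)|<|g(y_e+\nu_{i+1})|$ for all $e$ and all $i<k$. This completes
the proof of Theorem~\ref{thdense}.\qed

\subsection{End of the proof of Theorem~\ref{thmain}}

Let $n_1<\cdots<n_k$ be the first $k$ elements of the support of $g$, and put
$q=(n_k!)^2$. If $q\mid n$ and $1\le b\le n_k$, then $n+b=b(1+n/b)$ with coprime
factors. So $g(n+b)=0$ unless $b$ is one of $n_1,\ldots,n_k$. Whenever the
numbers $n+n_1,\ldots,n+n_k$ all lie in the support, they are therefore
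consecutive elements of it.

We apply Theorem~\ref{thdense} with $\nu_i=n_{\sigma(i)}$ and with the signs
$\eps_{\sigma(i)}$; for part~1 we take $\sigma$ to be the identity. It gives
blocks of the required kind whose first elements have positive lower density
among all integers, and a fortiori within the support of $g$. Together with
Section~\ref{slac}, this proves Theorem~\ref{thmain}.\qed

\end{document}
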